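\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Rigidity of minimal operators and non-existence of transmutations for boundary-value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A45, 47F05, 35A22, 35R30}
\keywords{Transmutation operators; Similarity; Minimal operator; Functional model; de Branges spaces}

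\begin{abstract}
On an interval, every Schr\"odinger operator with a bounded potential is obtained from the free one by a transmutation. We prove that in dimension $d\ge2$ this fails in every bounded domain that is not a ball. Each such domain contains a ball $O$ such that no non-zero potential supported in $O$ can be removed by a transmutation, and no two distinct potentials supported in $O$ are linked by a transmutation that differs from the identity by a compact operator. In a generic domain, the similarity class of the minimal operator determines a continuous potential supported in $O$. It follows that the reproducing kernel spaces of the functional model are, in general, not Paley--Wiener spaces with an equivalent norm.
\end{abstract}

\maketitle

\section{Introduction}

Much of the spectral theory of Sturm--Liouville operators rests on transmutation (or transformation) operators, which go back to Delsarte \cite{Delsarte}, Povzner \cite{Povzner} and Lions \cite{Lions}. For every bounded potential $q$ on $(-a,a)$ there is an invertible operator
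\[
Tu(x)=u(x)+\int_{-x}^{x}K(x,y)u(y)\,dy\qquad\text{such that}\qquad \Bigl(-\frac{d^2}{dx^2}+q\Bigr)Tu=T\Bigl(-\frac{d^2u}{dx^2}\Bigr),
\]
with no boundary conditions imposed on $u$, see {\it e.g.} \cite{Campos}. Operators of this kind underlie the Gelfand--Levitan solution of the inverse spectral problem \cite{GL}. They show that all minimal Schr\"odinger operators on a given interval are similar, and that the associated de Branges spaces coincide as sets with those of the free operator, see \cite{Remling, STU}.

For boundary-value problems (BVP) in several variables, Cherednichenko, Kiselev and Silva \cite{CKS} have constructed a functional model from the Dirichlet-to-Neumann map, and have realised it in a space $K_S$ with a reproducing kernel. They point to the link between $K_S$ and de Branges spaces, and leave its use in direct and inverse spectral problems for future work. To carry the one-dimensional methods over, one first needs to know whether $K_S$ is essentially independent of the potential. This leads to the question of whether $-\Delta+q$ can be transmuted into $-\Delta$ in a given domain.

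Multidimensional substitutes for transmutations have long been sought. In scattering theory they include Faddeev's operators, which are triangular in a fixed direction \cite{Faddeev}, and Newton's regular solution \cite{Newton}. In bounded domains, the published constructions of which we are aware use symmetry. They concern radial potentials at a fixed energy \cite{Gilbert}, potentials depending on one variable \cite{CKT}, and constant or radial potentials in a ball, for which Vazquez and Krstic \cite{VK1,VK2} construct the Volterra operators needed in boundary control. As regards invariants, Belishev \cite{Belishev} has shown that the \emph{unitary} equivalence class of the minimal Laplacian determines a generic Riemannian manifold. We know of no earlier result of this kind for similarity, which in one dimension retains only the length of the interval.

The present paper answers the above question in the negative, for every bounded domain $\Omega\subset\R^d$, $d\ge2$, other than a ball. We find a small ball $O\subset\Omega$ such that no non-zero bounded potential supported in $O$ can be removed by a transmutation; without any restriction on the support, the same holds for a generic smooth potential (Theorem \ref{thm:free}). Two distinct potentials supported in $O$ are never linked by a transmutation of the classical form ``identity plus compact'' (Theorem \ref{thm:compact}). In a generic domain, the similarity class of the minimal operator is a complete invariant of continuous potentials supported in $O$ (Theorem \ref{thm:potential}). It also determines the shape of a planar domain bounded by an analytic curve (Theorem \ref{thm:domain}).

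The obstruction is geometric. A similarity cannot move the support of a function towards the boundary. Hence a wave travelling along a deep chord must not be scattered into a chord that comes closer to the boundary both in the past and in the future. Such pairs of chords exist unless the domain is a ball. A small scatterer, however, cannot be exponentially quiet in an open set of directions without being quiet in all of them. The use of unique continuation to follow supports comes from the boundary control method, {\it cf.} \cite{Belishev}; the last step is a form of the classical phenomenon of superdirectivity \cite{Toraldo}.

The paper is organised as follows. In Section \ref{sec:depth} we define transmutations, prove that they preserve the distance to the boundary, and characterise balls in terms of their chords. Section \ref{sec:packets} collects the required properties of wave packets. The non-existence theorems are proved in Section \ref{sec:nonexistence}, and the invariants of similarity are studied in Section \ref{sec:invariants}. In Section \ref{sec:model} we apply the results to the functional model of \cite{CKS}.

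\section{Transmutations and the depth function}\label{sec:depth}

Throughout, $d\ge2$, and a \emph{domain} is a bounded connected open set $\Omega\subset\R^d$ that coincides with the interior of its closure. No further regularity is assumed unless stated. The \emph{depth} of a point is
\[
\delta(x):=\dist(x,\R^d\setminus\Omega)=\dist(x,\R^d\setminus\overline\Omega),\qquad x\in\R^d,
\]
and $\delta_j$ is the depth in a domain $\Omega_j$. We write $W^N$ for the $L^2$-based Sobolev spaces. Functions on $\Omega$ are extended by zero, and an operator on $L^2(\Omega)$ is applied to a function on $\R^d$ by first restricting the latter to $\Omega$.

For a complex-valued $q\in L^\infty(\Omega)$, the \emph{minimal operator} $\widetilde A_q$ is $-\Delta+q$ on $W^2_0(\Omega)$, and the \emph{maximal operator} $A_q$ is $-\Delta+q$ on $\{u\in L^2(\Omega):\Delta u\in L^2(\Omega)\}$. Each is the transpose of the other.

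\begin{definition}
A \emph{transmutation} from $(\Omega_1,q_1)$ to $(\Omega_2,q_2)$ is a bounded and boundedly invertible operator $T:L^2(\Omega_1)\to L^2(\Omega_2)$ such that $TA_{q_1}=A_{q_2}T$. If $q_j\in C_0^\infty(\Omega_j)$, a \emph{smooth transmutation} is an isomorphism of Fr\'echet spaces $T:C^\infty(\Omega_1)\to C^\infty(\Omega_2)$ such that $T(-\Delta+q_1)=(-\Delta+q_2)T$.
\end{definition}

The second notion, which is in the spirit of \cite{Lions}, allows an arbitrary loss of derivatives and arbitrary behaviour at the boundary. In both cases we work with the transpose $X$ of $T^{-1}$. An operator $T$ is a transmutation if and only if $X$ is a similarity of the minimal operators: $X\widetilde A_{q_1}=\widetilde A_{q_2}X$. In this case $X$ is also an isomorphism of the spaces $W^2_0(\Omega_j)$.

For a smooth transmutation, $X$ acts on compactly supported distributions. By the continuity of $T^{-1}$, for each compact $K\subset\Omega_1$ it maps $L^2(K)$ boundedly into some $W^{-N}$, with supports in a fixed compact subset of $\Omega_2$. Applying this to $(-\Delta+q_1)^jf$ and using elliptic regularity, we obtain
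\begin{equation}\label{eq:loss}
\|Xf\|_{W^{2j-N}}\le C_j\|f\|_{W^{2j}},\qquad \supp f\subset K,\quad j=0,1,\dots,
\end{equation}
and the same holds for $X^{-1}$. For both notions,
\begin{equation}\label{eq:comm}
\Delta Xf-X\Delta f=(q_2X-Xq_1)f,\qquad f\in C_0^\infty(\Omega_1).
\end{equation}

We use Tataru's unique continuation theorem \cite{Tataru} in its standard global form, {\it cf.} \cite{KKL}. \emph{Let $q\in L^\infty(\R^d)$, and let $w\in W^1_{\rm loc}$ solve $w_{tt}-\Delta w+qw=0$ in $(-s,s)\times\R^d$. If $w$ vanishes on $(-s,s)\times V$ for an open set $V$, then $w(t,x)=0$ whenever $|t|+\dist(x,V)<s$.}

\begin{lemma}\label{lem:depth}
Let $f\in L^2(\Omega_1)$, or $f\in C_0^\infty(\Omega_1)$ in the case of a smooth transmutation. If $f$ vanishes on $\{\delta_1<s\}$, then $Xf$ vanishes on $\{\delta_2<s\}$. The analogous statement holds for $X^{-1}$.
\end{lemma}
\begin{proof}
By mollification, it suffices to show that $Xf=0$ on $\{\delta_2<s'\}$ whenever $0<s'<s$ and $f\in C_0^\infty(\{\delta_1>s'\})$. Let $u\in C(\R;W^2)\cap C^2(\R;L^2)$ solve $u_{tt}-\Delta u+q_1u=0$ in $\R\times\R^d$ with Cauchy data $(f,0)$; this solution is smooth if $q_1$ is. By finite speed of propagation, for $|t|\le s'$ the function $u(t)$ is supported in a fixed compact subset of $\Omega_1$. Hence $w(t):=Xu(t)$ belongs to $W^2_0(\Omega_2)$ and solves $w_{tt}-\Delta w+q_2w=0$ in $(-s',s')\times\R^d$. Tataru's theorem with $V=\R^d\setminus\overline{\Omega_2}$ gives the claim for $w(0)=Xf$.
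\end{proof}

\begin{definition}\label{def:order}
Let $x\in\Omega$, and let $\omega,\omega'$ be unit vectors. We write $\omega'\prec\omega$ at $x$ if there are $t_-<0<t_+$ such that $x+t\omega\in\Omega$ for all $t\in[t_-,t_+]$ and
\[
\delta(x+t_-\omega')<\delta(x+t_-\omega),\qquad\delta(x+t_+\omega')<\delta(x+t_+\omega).
\]
We denote by $\Omega_*$ the open set of points at which there are $\omega_1,\omega_2,\omega_3$ with $\omega_i\prec\omega_j$ for all $i<j$.
\end{definition}

In a ball centred at the origin the relation $\prec$ never holds, since $|x+t\omega'|^2-|x+t\omega|^2$ is an odd function of $t$. To treat other domains, recall that $\delta$ is differentiable almost everywhere in $\Omega$, namely at the points having a unique nearest boundary point, and that $|\nabla\delta|=1$ at these points.

\begin{lemma}\label{lem:monotone}
Let $\delta$ be differentiable at $x\in\Omega\setminus\Omega_*$, and put $n=\nabla\delta(x)$. Suppose that $l>0$, that the segment $[x,x+l\omega]$ lies in $\Omega$, and that $\theta(s)$, $s\in[0,1]$, is a path of unit vectors with $\theta(0)=\omega$ along which $\theta(s)\cdot n$ strictly increases. Then $\delta(x+l\theta(1))\ge\delta(x+l\omega)$.
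\end{lemma}
\begin{proof}
The function $m(s):=\min_{0\le t\le l}\bigl(\delta(x+t\theta(s))-\delta(x+t\omega)\bigr)$ is continuous, and $m(0)=0$. Suppose that $m(1)<0$. For small $\eps>0$, there are $0<s_2<s_1$ with $m(s_2)=-\eps$ and $m(s_1)=-2\eps$. Put $\omega_1=\theta(s_1)$, $\omega_2=\theta(s_2)$, $\omega_3=\omega$. If $\eps$ is small enough, all three segments $[x,x+l\omega_j]$ lie in $\Omega$.

Let $i<j$. By the choice of $s_1$ and $s_2$, the difference $\delta(x+t\omega_i)-\delta(x+t\omega_j)$ is negative for some $t\in(0,l]$. As $t\to0$, it equals $t(\omega_i-\omega_j)\cdot n+o(t)$, so it is also negative for small $t<0$. Thus $x\in\Omega_*$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:ball}
If $\Omega$ is not a ball, then $\Omega_*\neq\emptyset$. If, in addition, $\Omega$ is convex and has analytic boundary, then $\Omega_*$ has full measure in $\Omega$.
\end{proposition}
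\begin{proof}
Let $\delta$ attain its maximum $\rho$ at $p$. Suppose that $\Omega_*=\emptyset$, and let $\delta$ be differentiable at a point $x$ with $0<l:=|x-p|<\rho$. We claim that $\nabla\delta(x)=(p-x)/l$.

Otherwise, Lemma \ref{lem:monotone} with $\omega=(p-x)/l$ shows that $\delta=\rho$ on a non-empty relatively open subset $\Sigma$ of the sphere $\{y:|y-x|=l\}$. Take $p'\in\Sigma$ and a boundary point $z$ nearest to $p'$. The distance from $z$, restricted to the sphere, has a local minimum at $p'$, so $z$ lies on the ray from $x$ through $p'$. As $|z-p'|=\rho>l$, this determines $z$ uniquely. Hence $|\nabla\delta(p')|=1$, which is impossible at a maximum.

It follows that $\delta(x)=\rho-|x-p|$ in $B(p,\rho)$. The sphere $\partial B(p,\rho)$ is then disjoint from the connected set $\Omega$, and so $\Omega=B(p,\rho)$.

Now let $\Omega$ be convex, with analytic boundary, and not a ball. It is strictly convex, so $p$ is unique. If $\delta$ is differentiable at $x\in\Omega\setminus\Omega_*$, then Lemma \ref{lem:monotone} gives $x+|x-p|\nabla\delta(x)=p$. Thus $x$ lies on a line joining $p$ to a critical point of the non-constant analytic function $|z-p|^2$ on $\partial\Omega$. These lines cover a null set.
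\end{proof}

\section{Wave packets}\label{sec:packets}

In what follows, $h\to0$ is a positive parameter. Unless stated otherwise, estimates for functions refer to the norm of $L^2(\R^d)$ and are uniform for $t$ in the compact interval under consideration. Put
\[
P:=\I\partial_t+\tfrac h2\Delta,\qquad U(t):=\exp(\I th\Delta/2).
\]
Duhamel's formula and \eqref{eq:comm} give
\begin{equation}\label{eq:duhamel}
\|u(t)-U(t)u(0)\|\le|t|\sup\|Pu\|,\qquad PXu=XPu+\tfrac h2(q_2X-Xq_1)u,
\end{equation}
where in the second identity $u$ is smooth and supported in a compact subset of $\Omega_1$.

For $\alpha=(y,\xi)\in\R^{2d}$, the \emph{wave packet}
\begin{equation}\label{eq:packet}
\psi_\alpha(t,x):=(\pi h)^{-d/4}(1+\I t)^{-d/2}\exp\frac{2\I\xi\cdot(x-y)-|x-y|^2-\I t|\xi|^2}{2h(1+\I t)}
\end{equation}
solves $P\psi_\alpha=0$. Up to a unimodular factor independent of $x$, it equals $e^{\I\xi\cdot x/h}\psi_0(t,x-y-t\xi)$, and $\gamma_t:=|\psi_0(t,\cdot)|^2$ is the probability density proportional to $\exp(-|x|^2/(h(1+t^2)))$. Given $\eps,t_*>0$, set
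\begin{equation}\label{eq:c}
c:=\frac{\eps^2}{100(1+t_*^2)}.
\end{equation}
Then, for $|t|\le t_*$, for $\alpha$ in a bounded set, and for every $N$,
\begin{equation}\label{eq:tail}
\psi_\alpha(t)=O(e^{-2c/h})\quad\text{in }W^N\bigl(\{x:|x-y-t\xi|>\eps/4\}\bigr).
\end{equation}

Substituting $y'=y+t\xi$ and applying the Plancherel theorem in $\xi$, one obtains, for a bounded function $m$,
\begin{equation}\label{eq:plancherel}
(2\pi h)^{-d}\int\bigl|\inner{f}{m(\cdot,y+t\xi)\psi_\alpha(t)}\bigr|^2d\alpha=\iint|f(x)|^2|m(x,y')|^2\gamma_t(x-y')\,dy'dx.
\end{equation}
We use the standard anti-Wick operators (see {\it e.g.} \cite{Folland})
\[
\Pi[\mu]f:=(2\pi h)^{-d}\int\mu(\alpha)\inner{f}{\psi_\alpha(0)}\psi_\alpha(0)\,d\alpha,\qquad\Pi_E:=\Pi[1_E],\quad E\subset\R^{2d}.
\]
By \eqref{eq:plancherel}, one has $\Pi[1]=I$, $\|\Pi[\mu]\|\le\sup|\mu|$, and $\|\Pi_Ef\|^2\le\inner{\Pi_Ef}{f}$. The two marginals of the measure $E\mapsto\inner{\Pi_Ef}{f}$ have densities $|f|^2*\gamma_0$ and $|\widehat f_h|^2*\gamma_0$, where $\widehat f_h$ is the unitary Fourier transform with kernel proportional to $e^{-\I\xi\cdot x/h}$. In particular, for a bounded family $f$,
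\begin{equation}\label{eq:shell}
(h^2\Delta+1)f=o(1),\quad E\subset\{||\xi|-1|\ge\eps\}\qquad\Longrightarrow\qquad\Pi_Ef=o(1).
\end{equation}

The \emph{beam} with amplitude $a\in C_0^\infty(\R^d)$ and direction $\omega$, $|\omega|=1$, is
\[
b(t,x):=a(x-t\omega)e^{\I(\omega\cdot x-t/2)/h}.
\]
It satisfies $Pb=O(h)$. By the description of the marginals, for every neighbourhood $E$ of $\supp a\times\{\omega\}$,
\begin{equation}\label{eq:beam}
b(t)=U(t)\Pi_Eb(0)+o(1).
\end{equation}
If $q$ is smooth, there is also a \emph{corrected beam} $b_q=b+O(h)$, supported in $\supp a+t\omega$, such that $(P-\frac h2q)b_q=O(h^\infty)$ in every $W^N$. Its amplitude is a Borel sum $\sum h^ja_j$, where $a_0=a(x-t\omega)$ and, for $j\ge1$, $(\partial_t+\omega\cdot\nabla)a_j=\frac\I2(\Delta-q)a_{j-1}$ with $a_j|_{t=0}=0$.

Let $J=[t_-,t_+]\subset[-t_*,t_*]$, where $t_-<0<t_+$. For a positive Lipschitz function $\sigma$ on $J$, define the compact set
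\[
\cW(\sigma):=\bigl\{(y,\xi):\delta(y+t\xi)\ge\sigma(t)\ \text{for all }t\in J\bigr\}.
\]
We write $\cW_j(\sigma)$ when the domain is $\Omega_j$.

\begin{lemma}\label{lem:localise}
Suppose that $\sigma>\eps$ on $J$.
\begin{enumerate}
\item[(i)] For $E\subset\cW(\sigma)$ and $f\in L^2(\R^d)$, there is a smooth function $u$ on $J\times\R^d$ such that $u(t)$ vanishes on $\{\delta<\sigma(t)-\eps\}$, and both $u(t)-U(t)\Pi_Ef$ and $Pu$ are $O(h^{-d}e^{-2c/h})\|f\|$ in every $W^N$.
\item[(ii)] If $g(t)\in L^2(\R^d)$ vanishes on $\{\delta<\sigma(t)\}$ for each $t\in J$, and $E\cap\cW(\sigma-\eps)=\emptyset$, then
\[
\|\Pi_Eg(0)\|\le C\sup_{t\in J}\|g(t)-U(t)g(0)\|+Ce^{-2c/h}\|g(0)\|.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Multiply $U(t)\Pi_Ef$ by a smooth function of $(t,x)$ that equals one on $\{\delta\ge\sigma-\eps/2\}$ and zero on $\{\delta\le\sigma-\eps\}$, and use \eqref{eq:tail}.

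(ii) Put $E_t:=\{\alpha:\delta(y+t\xi)<\sigma(t)-\eps/2\}$. Outside $E_{t_-}\cup E_{t_+}$, both points $y+t_\pm\xi$ lie in $\Omega$, so $\xi$ is bounded. Since $\delta$ and $\sigma$ are Lipschitz, finitely many sets $E_t$ therefore cover the complement of $\cW(\sigma-\eps)$, and it suffices to estimate $\inner{\Pi_{E_t}g(0)}{g(0)}$. By \eqref{eq:plancherel}, this quantity equals
\[
\int|U(t)g(0)|^2\bigl(1_{\{\delta<\sigma(t)-\eps/2\}}*\gamma_t\bigr)dx.
\]
On $\{\delta\ge\sigma(t)\}$ the convolution is $O(e^{-4c/h})$. On the complement of this set it is at most one, and $g(t)$ vanishes there.
\end{proof}

The next lemma shows that, on a small ball, a packet can be imitated by packets travelling in any prescribed direction, with an error much smaller than the reciprocal of the coefficients.

\begin{lemma}\label{lem:redirect}
Let $0<\eta<1$ and $\beta>0$. There is $r_0>0$ such that the following holds for every ball $O$ of radius $r\le r_0$ and all small $h$. For every unit vector $\omega$ and every $\alpha=(y,\xi)$ with $y\in O$ and $||\xi|-1|<\eta/2$, there is a finite sum $\widetilde\psi=\sum_kc_k\psi_{(y,\xi_k)}$ such that
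\[
|\xi_k-\omega|<\eta,\qquad\sum_k|c_k|\le e^{\beta/h},\qquad\sup_{t\in\R}\|\psi_\alpha(t)-\widetilde\psi(t)\|_{L^2(O)}\le e^{-2\beta/h}.
\]
\end{lemma}
\begin{proof}
Take a circle centred at the origin and passing through $\xi$ and $|\xi|\omega$, with angular coordinate $\phi$ measured from the latter point. For $N\ge1$, let $\xi_k$ be its points with coordinates $\phi_k=k\eta/(8N)$, $0\le k\le2N$, so that $|\xi_k-\omega|<\eta$. By trigonometric interpolation, every polynomial $p$ on $\R^d$ of degree at most $N$ satisfies
\[
p(\xi)=\sum_kc_kp(\xi_k),\qquad c_k:=\prod_{l\ne k}\frac{\sin((\phi(\xi)-\phi_l)/2)}{\sin((\phi_k-\phi_l)/2)}.
\]
Since $|\sin(s/2)|\ge|s|/\pi$ for $|s|\le\pi$, we have
\[
\sum_k|c_k|\le\Bigl(\frac{8\pi N}\eta\Bigr)^{2N}\sum_k\frac1{k!\,(2N-k)!}\le\Bigl(\frac{8\pi e}{\eta}\Bigr)^{2N}=:e^{C_1N}.
\]
Choose $N=\lfloor\beta/(C_1h)\rfloor$.

On the circle, \eqref{eq:packet} depends on $\xi$ only through the factor $\exp\bigl(\I\xi\cdot(x-y)/(h(1+\I t))\bigr)$, and the remaining factor has modulus at most $(\pi h)^{-d/4}$. For $x,y\in O$, the argument of this exponential has modulus at most $4r/h$. If $4eC_1r<\beta$, its Taylor polynomial of degree $N$ approximates it with an error at most
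\[
e^{4r/h}\frac{(4r/h)^{N+1}}{(N+1)!}\le e^{4r/h}\Bigl(\frac{4eC_1r}{\beta}\Bigr)^{\beta/(C_1h)}.
\]
For $r_0$ small, this does not exceed $e^{-4\beta/h}$. The Taylor polynomial is reproduced exactly by the interpolation formula, so $|\psi_\alpha-\widetilde\psi|\le(\pi h)^{-d/4}(1+e^{\beta/h})e^{-4\beta/h}$ on $\R\times O$.
\end{proof}

\section{Non-existence of transmutations}\label{sec:nonexistence}

Let $\Omega$ be a domain other than a ball, and let $x_0$ be any point of the set $\Omega_*$, which is non-empty by Proposition \ref{prop:ball}. We first choose the ball $O$. Fix $\omega_1,\omega_2,\omega_3$ as in Definition \ref{def:order}, denote by $J_{ij}$ the interval $[t_-,t_+]$ for the pair $\omega_i\prec\omega_j$, and put $\tau_j(t):=\delta(x_0+t\omega_j)$. Take $t_0,t_*>0$ such that $[-t_0,t_0]\subset J_{ij}\subset[-t_*,t_*]$ for the three pairs. Next, take $0<\eps<\min(t_0,1)$ such that, for $i<j$,
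\begin{equation}\label{eq:gap}
\tau_j>4\eps\ \text{ on }J_{ij},\qquad\tau_i<\tau_j-4\eps\ \text{ at both endpoints of }J_{ij}.
\end{equation}
Define $c$ by \eqref{eq:c}, and set $\eta:=\eps/(4(1+t_*))$ and $\beta:=c/3$. With $r_0$ given by Lemma \ref{lem:redirect}, put
\begin{equation}\label{eq:O}
O:=B\bigl(x_0,\min(r_0,\eta)\bigr),\qquad\cN_j:=O\times B(\omega_j,\eta),\qquad\cN:=O\times B(\omega_2,\eta/2).
\end{equation}
All these objects are determined by the geometry; they do not depend on potentials or transmutations. For $(y,\xi)\in\cN_j$ and $|t|\le t_*$, the point $y+t\xi$ lies within $\eps/4$ of $x_0+t\omega_j$.

We call a beam \emph{admissible} if $a\in C_0^\infty(O)$ and $|\omega-\omega_2|<\eta/2$. Admissible beams detect every potential supported in $O$, by the usual limited-angle argument for the X-ray transform.

\begin{lemma}\label{lem:xray}
Let $q\in L^\infty$ be supported in $O$. For an admissible beam $b$, the function $qb(t)$ vanishes when $|t|\ge t_0$, and
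\begin{equation}\label{eq:xray}
\int_{-t_0}^{t_0}\inner{qb(t)}{b(t)}\,dt=\int_O|a(y)|^2\int_\R q(y+t\omega)\,dt\,dy.
\end{equation}
If this expression vanishes for all admissible beams, then $q=0$.
\end{lemma}
\begin{proof}
The first two assertions hold because the diameter of $O$ is less than $t_0$. If \eqref{eq:xray} vanishes for all $a$, then $q$ integrates to zero over almost every line with direction $\omega$, and so $\widehat q=0$ on $\omega^\perp$. The union of these hyperplanes has interior points, and $\widehat q$ is entire.
\end{proof}

\begin{lemma}\label{lem:conservation}
Let $i<j$, and let $w\in C^1(J_{ij};W^2(\R^d))$ be bounded in $L^2$ as $h\to0$. If $w(t)$ vanishes on $\{\delta<\tau_j(t)-3\eps\}$, then
\[
\int_{J_{ij}}\inner{Pw}{\psi_{\alpha}}\,dt=O(e^{-2c/h})\qquad\text{uniformly in }\alpha\in\cN_i.
\]
\end{lemma}
\begin{proof}
The integrand is the derivative of $\I\inner{w(t)}{\psi_\alpha(t)}$. By \eqref{eq:gap}, at each endpoint $t$ of $J_{ij}$ the function $w(t)$ vanishes on $B(x_0+t\omega_i,\eps)$. It remains to use \eqref{eq:tail}.
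\end{proof}

We now show that a transmutation from the Laplacian produces exponentially accurate solutions that stay deep inside $\Omega$. No condition on the support of $q$ is needed here.

\begin{lemma}\label{lem:confined}
Suppose that there is a transmutation, or a smooth transmutation, from $(\Omega_1,0)$ to $(\Omega,q)$. Then for every admissible beam $b$ there is $w\in C^1(J_{12};W_0^2(\Omega))$ such that
\[
w=b+O(h),\qquad Pw=\tfrac h2qw+O(he^{-c/h}),\qquad w(t)=0\ \text{ on }\{\delta<\tau_2(t)-3\eps\}.
\]
In the first case, the implied constants depend on $X$ and $q$ only through bounds for $\|X^{\pm1}\|$ and $\|q\|_{L^\infty(\Omega)}$.
\end{lemma}
\begin{proof}
Consider first a transmutation, and put $g(t):=X^{-1}b(t)$. By Lemma \ref{lem:depth}, $g(t)$ vanishes on $\{\delta_1<\tau_2(t)-\eps\}$. Moreover, $Pg=X^{-1}(P-\frac h2q)b=O(h)$, so $g(t)=U(t)g(0)+O(h)$. Lemma \ref{lem:localise}(ii) gives $g(0)=\Pi_Eg(0)+O(h)$, where $E=\cW_1(\tau_2-2\eps)$. Lemma \ref{lem:localise}(i) then provides a smooth function $u=g+O(h)$ that vanishes on $\{\delta_1<\tau_2(t)-3\eps\}$ and satisfies $Pu=O(h^{-d}e^{-2c/h})$. By Lemma \ref{lem:depth} and \eqref{eq:duhamel}, the function $w:=Xu$ has the required properties.

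For a smooth transmutation, put $g:=X^{-1}b_q$. By \eqref{eq:loss}, each Sobolev norm of $g$ is bounded by a power of $1/h$, and $Pg=O(h^\infty)$. The same argument yields $u-g=O(h^\infty)$ in $L^2$, hence, by interpolation, in every $W^N$. It also yields $Pu=O(he^{-c/h})$ in every $W^N$. Since $u$ and $g$ are supported in a fixed compact set, a further application of \eqref{eq:loss} shows that $w:=Xu=b_q+O(h^\infty)$ is as required.
\end{proof}

Combining the above lemmata gives our first main result.

\begin{theorem}\label{thm:free}
Let $\Omega\subset\R^d$, $d\ge2$, be a domain other than a ball, let $O$ be given by \eqref{eq:O}, and let $\Omega_1\subset\R^d$ be any domain, for instance $\Omega$ itself.
\begin{enumerate}
\item[(i)] If $q\in L^\infty$ is supported in $O$ and $q\ne0$, then there is no transmutation from $(\Omega_1,0)$ to $(\Omega,q)$. If $q$ is smooth, there is no smooth transmutation either.
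\item[(ii)] The potentials $q\in C^\infty(\R^d)$ for which there is a transmutation from $(\Omega_1,0)$ to $(\Omega,q|_\Omega)$ form a meagre set.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Suppose that a transmutation of either kind exists. For an admissible beam $b$, take $w$ from Lemma \ref{lem:confined}, and put
\[
\Lambda(v):=\int_{J_{12}}\inner{qw(t)}{v(t)}\,dt.
\]
By Lemma \ref{lem:conservation}, $\Lambda(\psi_\alpha)=O(e^{-c/h})$ for $\alpha\in\cN_1$. The value $\Lambda(v)$ depends only on the restriction of $v$ to $O$. Hence Lemma \ref{lem:redirect}, with $\omega=\omega_1$, gives
\[
\Lambda(\psi_\alpha)=O\bigl(e^{(\beta-c)/h}+e^{-2\beta/h}\bigr)=O(e^{-2\beta/h}),\qquad\alpha\in\cN.
\]
Integrating over $\alpha$, we obtain $\Lambda(U(\cdot)\Pi_{\cN}b(0))\to0$. In view of \eqref{eq:beam} and $w=b+O(h)$, the expression \eqref{eq:xray} vanishes. Lemma \ref{lem:xray} yields $q=0$.

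(ii) Let $Q_M$ be the set of $q$ with $\|q\|_{L^\infty(\Omega)}\le M$ that admit a transmutation with $\|X^{\pm1}\|\le M$. We show that $Q_M$ is nowhere dense. Let $V\subset C^\infty(\R^d)$ be an open neighbourhood of some $q_0$. If $n$ is large enough, then
\[
q_h:=q_0+h^ne^{\I(\omega_1-\omega_2)\cdot x/h}\in V
\]
for all small $h$. It suffices to prove that, for small $h$, no $q\in Q_M$ satisfies $\|q-q_h\|_{L^\infty(\Omega)}<h^{n+1}$.

Suppose that such a $q$ exists. Fix a non-zero $a\in C_0^\infty(O)$ with $a\ge0$. Take $w$ from Lemma \ref{lem:confined} for the beam with amplitude $a$ and direction $\omega_2$. Let $v$ be the beam with amplitude $a$ and direction $\omega_1$, corrected for the potential $\overline{q_0}$. By \eqref{eq:gap}, $\inner{w}{v}=0$ at the endpoints of $J_{12}$. Therefore
\begin{align*}
0&=\int_{J_{12}}\bigl(\inner{Pw}{v}-\inner{w}{Pv}\bigr)dt=\frac h2\int_{J_{12}}\inner{(q-q_0)w}{v}\,dt+O(h^\infty)\\
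&=\frac{h^{n+1}}2\Bigl(\int_{J_{12}}\int a(x-t\omega_2)\,a(x-t\omega_1)\,dx\,dt+O(h)\Bigr),
\end{align*}
uniformly in $q\in Q_M$. The last integral is positive, so this is impossible for small $h$.
\end{proof}

We turn to two potentials. Let $q_1,q_2\in L^\infty$ be supported in $O$, and let $X$ correspond to a transmutation from $(\Omega,q_1)$ to $(\Omega,q_2)$. Define the sesquilinear forms
\[
G_1(u,v):=\int_{-t_0}^{t_0}\inner{Xq_1u(t)}{v(t)}\,dt,\qquad G_2(u,v):=\int_{-t_0}^{t_0}\inner{q_2Xu(t)}{v(t)}\,dt.
\]
The form $G_1$ depends on $u$ only through its restriction to $O$, and $G_2$ depends on $v$ only through its restriction to $O$.

\begin{proposition}\label{prop:exchange}
For measurable sets $E,E'\subset\cN$ and bounded families $f,f'\in L^2(\R^d)$,
\[
(G_1-G_2)\bigl(U(\cdot)\Pi_Ef,\,U(\cdot)\Pi_{E'}f'\bigr)\to0,\qquad h\to0.
\]
\end{proposition}
\begin{proof}
We first show that
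\begin{equation}\label{eq:exchange}
(G_1-G_2)(\psi_\alpha,\psi_{\alpha'})=O(e^{-c/h}),\qquad\alpha\in\cN_j,\quad\alpha'\in\cN_i,\quad i<j.
\end{equation}
Take $\chi\in C_0^\infty(B(0,\eps))$ equal to one on $B(0,\eps/2)$, and put $u:=\chi(x-x_0-t\omega_j)\psi_\alpha$ for $t\in J_{ij}$. By \eqref{eq:tail}, both $u-\psi_\alpha$ and $Pu$ are $O(e^{-2c/h})$. By Lemma \ref{lem:depth}, the function $w=Xu$ satisfies the assumptions of Lemma \ref{lem:conservation}. Using \eqref{eq:duhamel}, we obtain
\[
\int_{J_{ij}}\inner{(q_2X-Xq_1)\psi_\alpha}{\psi_{\alpha'}}\,dt=O(e^{-c/h}).
\]
For $t_0\le|t|\le t_*$, the centres of both packets are at distance at least $\eps/2$ from $O$. Hence these times contribute $O(e^{-2c/h})$, and \eqref{eq:exchange} follows.

Now let $u=\psi_\alpha$ and $v=\psi_{\alpha'}$, where $\alpha,\alpha'\in\cN\subset\cN_2$. Using Lemma \ref{lem:redirect}, imitate $u$ on $O$ by a combination $\widetilde u$ of packets from $\cN_3$, and $v$ by a combination $\widetilde v$ of packets from $\cN_1$. Then
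\begin{align*}
G_2(u,v)&\approx G_2(u,\widetilde v)\approx G_1(u,\widetilde v)\approx G_1(\widetilde u,\widetilde v)\approx G_2(\widetilde u,\widetilde v)\\
&\approx G_2(\widetilde u,v)\approx G_1(\widetilde u,v)\approx G_1(u,v).
\end{align*}
In the first, third, fifth and seventh steps, we change the argument that enters only through its restriction to $O$; the error is $O(e^{\beta/h}e^{-2\beta/h})$. The other three steps use \eqref{eq:exchange} with $(i,j)=(1,2)$, $(1,3)$ and $(2,3)$, respectively; the error is $O(e^{2\beta/h}e^{-c/h})$. Since $c=3\beta$, it follows that $(G_1-G_2)(\psi_\alpha,\psi_{\alpha'})=O(e^{-\beta/h})$ uniformly on $\cN\times\cN$. Integration over $E\times E'$ costs at most a factor $O(h^{-2d})$.
\end{proof}

\begin{theorem}\label{thm:compact}
Let $\Omega$ and $O$ be as in Theorem \ref{thm:free}, and let $q_1,q_2\in L^\infty$ be supported in $O$. If there is a transmutation $T$ from $(\Omega,q_1)$ to $(\Omega,q_2)$ such that $T-I$ is compact, then $q_1=q_2$.
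\end{theorem}
\begin{proof}
For an admissible beam $b$, Proposition \ref{prop:exchange} and \eqref{eq:beam} give $(G_1-G_2)(b,b)\to0$. The operator $X-I$ is compact, and $b(t)$ and $q_1b(t)$ converge weakly to zero for each $t$. Hence $X$ can be replaced by $I$ in the limit, and Lemma \ref{lem:xray} applies to $q_1-q_2$.
\end{proof}

\begin{remark}
Some restriction on the potentials is necessary in Theorems \ref{thm:free}(i) and \ref{thm:compact} if one is to exclude all transmutations. Indeed, in a rectangular box a potential $p_1(x_1)+\dots+p_d(x_d)$ is removed by a tensor product of one-dimensional transmutations. We do not describe all removable potentials, and our results make no assertion about potentials in a ball. Note also that a transmutation intertwines the maximal operators; operators that only intertwine two particular BVP are not covered by the above theorems.
\end{remark}

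\section{Invariants of similarity}\label{sec:invariants}

A general similarity need not be close to the identity at high frequencies, as the example of a symmetry of the domain shows. We now determine where it can send a beam.

\begin{definition}
The \emph{profile} of $(y,\omega)\in\Omega\times S^{d-1}$ is the function $t\mapsto\delta(y+t\omega)$, considered on the largest open interval containing zero on which it is positive.
\end{definition}

\begin{lemma}\label{lem:profile}
Let $X$ correspond to a transmutation from $(\Omega_1,q_1)$ to $(\Omega_2,q_2)$, where the domains and the bounded potentials are arbitrary. Let $(y_0,\omega)\in\Omega_1\times S^{d-1}$ have profile $\tau$, and let $E\subset\R^{2d}$ be an open set containing all points of $\Omega_2\times S^{d-1}$ with profile $\tau$. Then every beam $b$ with direction $\omega$, whose amplitude has unit norm and is supported sufficiently close to $y_0$, satisfies
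\[
\liminf_{h\to0}\|\Pi_EXb(0)\|\ge\|X^{-1}\|^{-1}.
\]
In particular, some point of $\Omega_2\times S^{d-1}$ has profile $\tau$.
\end{lemma}
\begin{proof}
Exhaust the interval of definition of $\tau$ by increasing compact intervals $J_n$ containing zero in their interiors, and take $\eps_n\downarrow0$ with $4\eps_n<\min_{J_n}\tau$. The compact sets
\[
K_n:=\bigl\{(y,\xi)\in\cW_2(\tau|_{J_n}-2\eps_n):\ ||\xi|-1|\le\eps_n\bigr\}\setminus E
\]
decrease. At a point of their intersection, $|\xi|=1$ and $\delta_2(y+t\xi)\ge\tau(t)$ for all $t$. The inequality is strict for some $t$, since the point is not in $E$. By compactness, there are $\kappa>0$ and times $t_1,\dots,t_m$ such that the open sets $D_k:=\{(y,\xi):\delta_2(y+t_k\xi)>\tau(t_k)+\kappa\}$ cover $K_n$ for all large $n$. Fix such an $n$, with all $t_k\in J_n$ and $3\eps_n<\kappa$, and split $K_n$ into disjoint measurable sets $E_k\subset D_k$.

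Let the amplitude of $b$ be supported in $B(y_0,\eps_n)$, and put $f:=Xb(0)$. For $t\in J_n$, the function $Xb(t)$ vanishes on $\{\delta_2<\tau(t)-\eps_n\}$ by Lemma \ref{lem:depth}, and equals $U(t)f+O(h)$ by \eqref{eq:duhamel}. Furthermore, $(h^2\Delta+1)f=O(h)$ by \eqref{eq:comm}. Lemma \ref{lem:localise}(ii) and \eqref{eq:shell} therefore yield
\begin{equation}\label{eq:split}
f=\Pi_Ef+\sum_k\Pi_{E_k}f+o(1).
\end{equation}

By Lemma \ref{lem:localise}(i), there are smooth functions $u_k(t)=U(t)\Pi_{E_k}f+o(1)$, $t\in J_n$, with compact support in $\Omega_2$ and $Pu_k=o(1)$. Applying \eqref{eq:duhamel} to $X^{-1}$, we find
\[
\inner{X^{-1}\Pi_{E_k}f}{b(0)}=\inner{X^{-1}u_k(t_k)}{b(t_k)}+o(1).
\]
Since $E_k\subset D_k$, the function $u_k(t_k)$ is $o(1)$ on $\{\delta_2<\tau(t_k)+2\eps_n\}$. By Lemma \ref{lem:depth}, $X^{-1}u_k(t_k)$ is $o(1)$ on $\{\delta_1<\tau(t_k)+2\eps_n\}$, and this set contains the support of $b(t_k)$. Thus the above inner products tend to zero, and \eqref{eq:split} gives
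\[
1=\inner{X^{-1}f}{b(0)}\le\|X^{-1}\|\,\|\Pi_Ef\|+o(1).
\]
The last assertion follows because $E$ cannot be empty.
\end{proof}

In the plane, a profile determines a piece of the boundary. Suppose that $\partial\Omega$ is of class $C^2$, and that near some time $\tau(t)$ is less than the reach of $\partial\Omega$ and $|\tau'(t)|<1$. Then the boundary point nearest to $y+t\omega$ is
\begin{equation}\label{eq:foot}
y+t\omega-\tau(t)\Bigl(\tau'(t)\,\omega\pm\sqrt{1-\tau'(t)^2}\;\omega^\perp\Bigr),
\end{equation}
with a locally constant sign, and it runs over an open arc of $\partial\Omega$. Hence, if two chords have the same profile near such a time, there is a Euclidean isometry that maps the first parametrised chord to the second and a boundary arc to a boundary arc.

\begin{theorem}\label{thm:domain}
Suppose that the minimal operators $\widetilde A_{q_1}$ in $\Omega_1$ and $\widetilde A_{q_2}$ in $\Omega_2$ are similar, for some bounded potentials. Then $\Omega_1$ and $\Omega_2$ have the same set of profiles. They are congruent if $\Omega_1$ is a ball, and also if $d=2$, $\partial\Omega_1$ is an analytic Jordan curve and $\partial\Omega_2$ is of class $C^2$.
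\end{theorem}
\begin{proof}
The first claim is Lemma \ref{lem:profile}, applied to $X$ and $X^{-1}$. If $\Omega_1$ is a ball of radius $\rho$, then $\max\delta_2=\rho$, and at a point of maximum every direction has the profile $\rho-|t|$. So $\Omega_2$ is a ball of radius $\rho$.

In the planar case, take $z\in\partial\Omega_2$ and a chord parallel to the tangent at $z$, passing through a nearby point of the inner normal. By \eqref{eq:foot}, a neighbourhood of $z$ in $\partial\Omega_2$ is congruent to an arc of $\partial\Omega_1$. Thus $\partial\Omega_2$ is analytic, and each of its components is congruent to $\partial\Omega_1$. Two such components enclose equal areas and so cannot be nested. Hence there is only one.
\end{proof}

\begin{definition}
A domain $\Omega$ is \emph{separating} if the points of $\Omega\times S^{d-1}$ whose profile is shared by no other point form a dense set.
\end{definition}

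\begin{lemma}\label{lem:generic}
{\rm(i)} A planar domain bounded by an analytic Jordan curve and having no non-trivial symmetry is separating.

{\rm(ii)} Let $\Omega_0\subset\R^d$ be a domain with smooth boundary. For a residual set of $C^\infty$ embeddings $e:\overline{\Omega_0}\to\R^d$, the domain $e(\Omega_0)$ is separating.
\end{lemma}
\begin{proof}
Call a chord \emph{oblique} if it enters the domain at a point $z$ in a direction $\omega$ with $0<\omega\cdot n<1$, where $n$ is the inner normal at $z$. By Sard's theorem, almost every $(y,\omega)$ lies on an oblique chord. The right derivative of the profile at the time of entry is $\omega\cdot n$, so a chord sharing its profile with an oblique one is oblique.

(i) Apply \eqref{eq:foot} to two oblique chords with equal profiles, near the time of entry. By analyticity, the resulting isometry preserves $\partial\Omega$, so it is the identity.

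(ii) Measure time from the moment of entry. Near $z$, write the domain as $\{x_d>\varphi(x')\}$, where $\varphi(0)=0$ and $\nabla\varphi(0)=0$, and let $v\ne0$ be the tangential component of $\omega$. If a homogeneous polynomial $p$ of degree $k\ge3$ is added to $\varphi$, then $\tau(t)$ changes by $-p(v)t^k+O(t^{k+1})$.

For two distinct oblique chords $(z,\omega)$ and $(\hat z,\hat\omega)$, with profiles $\tau$ and $\hat\tau$, let $\Psi\in\R^{4d-3}$ consist of the differences $\tau^{(k)}(0)-\hat\tau^{(k)}(0)$ for the first $4d-3$ odd integers $k\ge3$. If $z\ne\hat z$, we perturb the boundary near $z$ only. If $z=\hat z$, then $v\ne\hat v$, and for each odd $k$ there is a $p$ with $p(v)\ne p(\hat v)$. In either case we obtain $4d-3$ perturbations with respect to which the Jacobian of $\Psi$ is triangular and invertible. This property persists for nearby embeddings and pairs of chords.

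Pairs of chords depend on only $4d-4$ parameters. By Sard's theorem, the embeddings near the given one for which $\Psi$ has a zero in a small compact neighbourhood of the given pair form a closed nowhere dense set. Countably many such neighbourhoods cover all embeddings and pairs. Hence, for a residual set of embeddings, distinct oblique chords have distinct profiles.
\end{proof}

A separating domain is not a ball, so the ball $O$ of \eqref{eq:O} is defined for it.

\begin{theorem}\label{thm:potential}
Let $\Omega\subset\R^d$, $d\ge2$, be a separating domain, and let $q_1,q_2$ be continuous potentials supported in $O$. Then $\widetilde A_{q_1}$ and $\widetilde A_{q_2}$ are similar if and only if $q_1=q_2$.
\end{theorem}
\begin{proof}
Let $X$ be a similarity, and put $R_j(y,\xi):=\int_{-t_0}^{t_0}q_j(y+t\xi)\,dt$. By Lemma \ref{lem:xray} and continuity, it suffices to prove that the numbers $c_j:=R_j(y_0,\omega)$ coincide whenever $(y_0,\omega)\in\cN$, $|\omega|=1$, and no other point has the same profile as $(y_0,\omega)$.

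Given $\kappa>0$, take an open neighbourhood $E\subset\cN$ of $(y_0,\omega)$ on which $|R_j-c_j|\le\kappa$, $j=1,2$. Take a beam $b$ as in Lemma \ref{lem:profile}, with $\supp a\times\{\omega\}\subset E$, and put
\[
f:=Xb(0),\qquad g:=\Pi_Ef,\qquad v(t):=U(t)g.
\]
Proposition \ref{prop:exchange}, formula \eqref{eq:beam} and Lemma \ref{lem:profile} give
\begin{equation}\label{eq:two}
G_1(b,v)-G_2(b,v)=o(1),\qquad\inner fg\ge\|g\|^2\ge\|X^{-1}\|^{-2}-o(1).
\end{equation}

We evaluate the two forms. For fixed $|s|\le t_0$, the function $q_1b(s)$ is the value at time $s$ of the beam $b^s$ with amplitude $q_1(\cdot+s\omega)a$. Approximating this amplitude in $L^2$ by elements of $C_0^\infty(O)$ and using \eqref{eq:duhamel}, we obtain $Xq_1b(s)=U(s)Xb^s(0)+o(1)$. By dominated convergence,
\[
G_1(b,v)=\bigl\langle X\bigl(R_1(\cdot,\omega)b(0)\bigr),g\bigr\rangle+o(1).
\]

Next, $Xb(t)=U(t)f+O(h)$. Apply \eqref{eq:plancherel} with $m(x,y')=\overline{q_2(x)}-\overline{q_2(y')}$. Since $q_2$ is uniformly continuous, the Cauchy--Schwarz inequality shows that
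\[
U(-t)\,\overline{q_2}\,U(t)\,\Pi_E-\Pi\bigl[1_E(y,\xi)\,\overline{q_2(y+t\xi)}\bigr]\to0
\]
in operator norm, uniformly for $|t|\le t_0$. Integrating in $t$, we obtain
\[
G_2(b,v)=\bigl\langle f,\Pi[1_E\overline{R_2}]f\bigr\rangle+o(1).
\]

It follows that $|G_j(b,v)-c_j\inner fg|\le\kappa\|X\|^2+o(1)$ for $j=1,2$. Together with \eqref{eq:two}, this yields $|c_1-c_2|\le2\kappa\|X\|^2\|X^{-1}\|^2$. As $\kappa$ is arbitrary, $c_1=c_2$.
\end{proof}

\section{Application: models of BVP in spaces with reproducing kernel}\label{sec:model}

Let $\Omega$ have smooth boundary. By an \emph{analytic model} of $\widetilde A_q$ we mean a Hilbert space $\mathcal B$ of analytic functions on $\C_+$, with values in a Hilbert space and with continuous point evaluations, together with an isomorphism $\cF:L^2(\Omega)\to\mathcal B$ that transforms $\widetilde A_q$ into multiplication by $z$ on the domain $\{F\in\mathcal B:zF\in\mathcal B\}$. We call two such spaces \emph{equivalent} if $\mathcal B_2=\Theta\mathcal B_1$ as sets, for some function $\Theta$ on $\C_+$ whose values are bounded and boundedly invertible operators.

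For $q=0$, one model is the Paley--Wiener space $PW(\Omega)$. It consists of the $L^2(S^{d-1})$-valued functions $\cF u(z)=\widehat u(\sqrt z\,\cdot)$, $u\in L^2(\Omega)$, with the norm of $u$. Indeed, $z\cF u=\cF v$ means that $-\Delta u=v$ in the whole of $\R^d$, {\it i.e.} that $u\in W^2_0(\Omega)$ and $\widetilde A_0u=v$.

Another model is provided by \cite{CKS}. Let $q$ be real and bounded and, as in that paper, suppose that zero is not a Dirichlet eigenvalue. Let $\Gamma_0$ be the trace, $\Gamma_1$ the inward normal derivative, and $M(z)$ the Dirichlet-to-Neumann map. The dissipative operator $L$ defined by the boundary condition $\Gamma_1u=\I\Gamma_0u$ has the characteristic function $S=(M-\I I)(M+\I I)^{-1}$. The operator $\widetilde A_q$ is simple by unique continuation, and $L$ has discrete spectrum. By \cite[Section 7]{CKS}, $S$ is then inner, and
\[
\cF u(z):=-\pi^{-1/2}\,\Gamma_0(L^*-zI)^{-1}u
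\]
is a unitary map of $L^2(\Omega)$ onto $K_S:=H^2_+(\mathcal E)\ominus SH^2_+(\mathcal E)$, where $\mathcal E=L^2(\partial\Omega)$.

This is an analytic model. For $u\in\dom(\widetilde A_q)$ one has $\Gamma_0u=0$, whence $\cF\widetilde A_qu=z\cF u$. Conversely, suppose that $z\cF u=\cF v$, and put $u':=(L^*-\I I)^{-1}(v-\I u)$. Since $\cF(v-\I u)$ vanishes at $z=\I$, we have $\Gamma_0u'=0$. The boundary condition for $L^*$ gives $\Gamma_1u'=0$, so $u'\in\dom(\widetilde A_q)$. Therefore $(z-\I)\cF u'=\cF(v-\I u)=(z-\I)\cF u$, and $u=u'$.

\begin{theorem}
Let $\Omega\subset\R^d$, $d\ge2$, be a domain with smooth boundary, other than a ball, and let $O$ be given by \eqref{eq:O}.
\begin{enumerate}
\item[(i)] If $q\ne0$ is bounded and supported in $O$, then no analytic model of $\widetilde A_q$ is equivalent to $PW(\Omega)$.
\item[(ii)] If $\Omega$ is separating, and $q_1,q_2$ are continuous potentials supported in $O$ whose minimal operators have equivalent analytic models, then $q_1=q_2$.
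\end{enumerate}
In particular, these statements apply to the spaces $K_S$.
\end{theorem}
\begin{proof}
Suppose that $\mathcal B_2=\Theta\mathcal B_1$. Multiplication by $\Theta$ is a bijection of $\mathcal B_1$ onto $\mathcal B_2$. It is closed, since point evaluations are continuous, and hence is an isomorphism. Both it and its inverse commute with multiplication by $z$, so the two minimal operators are similar. The claims now follow from Theorems \ref{thm:free}(i) and \ref{thm:potential}.
\end{proof}

\begin{remark}
In one dimension the potential is encoded in the norm of the de Branges space, while the underlying set of functions does not depend on it \cite{Remling}. Under the assumptions of (ii), the set of functions alone already determines the potential.
\end{remark}

\end{document}
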